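\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\tV}{\tilde V}
\newcommand{\tN}{\tilde N}
\newcommand{\eps}{\varepsilon}
\title{Betti Numbers of General Level Algebras in Many Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be the Artinian level algebra apolar to $t$ general complex forms of degree $c$. A conjecture of Boij predicts that consecutive modules in the minimal free resolution of $A$ have no common summand, so that the Betti numbers of $A$ can be read off from its Hilbert function.

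We prove this conjecture for every socle degree $c \geq 32$ and every type $t \geq 2$, once the number of variables exceeds a bound depending only on $c$.
\end{abstract}

\section{Introduction}

Let $R = \cc[x_0, \ldots, x_n]$ act by differentiation on the symmetric algebra of $\tV = R_1^*$. If $W \subset S^c \tV$ is a proper subspace of dimension $t \geq 1$, then $A = R/\operatorname{Ann}(W)$ is a \emph{level algebra} of socle degree $c$ and type $t$. By work of Iarrobino \cite{iar} and Fr\"oberg--Laksov \cite{fl}, a general $W$ gives
\begin{equation} \label{hf}
\dim A_i = \min(\dim R_i,\ t \dim R_{c - i}).
\end{equation}
Let $d$ be the largest integer with $A_d = R_d$, and put $j = c - d - 1$. Thus $d \geq \lfloor c/2 \rfloor$ and $0 \leq j \leq d$.

The next invariants to determine are the graded Betti numbers of $A$. Apart from $\beta_{0,0} = 1$ and $\beta_{n+1,n+1+c} = t$, the only ones that can be nonzero are $\beta_{p+1,p+d+1}$ and $\beta_{p,p+d+1}$ for $0 \leq p \leq n$. The Hilbert function determines their difference, and Boij proposed the following \cite[Conjecture 3.13]{boij}.

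\begin{conj}[Boij] \label{conj}
If $W$ is general, then $\beta_{p+1,p+d+1} \cdot \beta_{p,p+d+1} = 0$ for all $p$.
\end{conj}

\begin{rem}
Some exceptions must be allowed. When $t = 1$, the self-duality of the resolution can impose a parity condition on the middle Betti numbers, as it does already in three variables.
\end{rem}

This is the Artinian counterpart of Lorenzini's Minimal Resolution Conjecture for general points \cite{lor}. The latter has counterexamples \cite{epsw}, but Hirschowitz and Simpson proved it for more than about $6^{n^3 \log n}$ points of $\pp^n$ \cite{hs}. From their theorem, Migliore and Mir\'o-Roig deduced Conjecture~\ref{conj} for $t = 1$ when the number of variables is even and $c$ is very large compared to $n$, together with a partial result for an odd number of variables \cite{mm}. See \cite{mmn} for related work on relatively compressed algebras.

Here we treat all the types $t \geq 2$, with $c$ fixed and $n$ large. Write
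\[z_{p,d} = \binom{n + d}{d} \cdot \frac{n + d + 1}{p + d + 1}.\]

\begin{thm} \label{main}
For each $c \geq 32$ there is an integer $n_0$ such that Conjecture~\ref{conj} holds for all $n \geq n_0$ and all $t \geq 2$. That is, for $0 \leq p \leq n$,
\begin{align*}
\beta_{p+1,p+d+1} &= \binom{n}{p} \max(0,\ z_{p,d} - t z_{n-p,j}), \\
\beta_{p,p+d+1} &= \binom{n}{p} \max(0,\ t z_{n-p,j} - z_{p,d}).
\end{align*}
\end{thm}

We have not tried to optimize the constant $32$ or to estimate $n_0$. The theorem makes no assertion for smaller $c$ or $n$.

As in \cite{boij, mm}, we pass from algebras to finite sets of points. The problem then concerns the conditions that points impose on the sections of
\[E_{p,d} := \Omega^p_{\pp^n}(p + d + 1), \qquad h^0(E_{p,d}) = \binom{n}{p} z_{p,d}.\]
We study these by the Horace method \cite{hir, hs}: some of the points are moved into a hyperplane $H$, and one uses the exact sequence
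\[0 \to \oo_{\pp^n}(d)^{\oplus \binom{n}{p}} \to \Omega^p_{\pp^n}(p + d + 1) \to \Omega^p_H(p + d + 1) \to 0.\]
The quotient is handled by induction on $n$. Since $d$ is fixed, we handle the subbundle directly, by degenerating the interpolation problem to a family of matching problems. This gives maximal rank up to an error of $O(n^2)$ points.

That error, and a similar one coming from the forms in $W$, appears as an unknown subspace of the sum of a few fibers. To remove it, we build a small configuration of points on lines, with free parameters that can be chosen to make it transverse to any such subspace.

The paper is organized as follows. Section~\ref{sec:pre} translates the problem and collects some degeneration lemmas. Sections~\ref{sec:large} and~\ref{sec:small} solve the interpolation problem for the subbundle, when $p$ is large and when $p$ is bounded. Section~\ref{sec:univ} constructs the configurations on lines, and Section~\ref{sec:ind} carries out the induction and proves Theorem~\ref{main}.

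\medskip

\textit{Notational Conventions}: Let $e_0, \ldots, e_n$ be the basis of $\tV$ dual to $x_0, \ldots, x_n$. We put $V = \langle e_1, \ldots, e_n \rangle$ and $H = \pp V$, and write
\[\Lambda = \wedge^p V, \qquad N_k = \dim S^k V, \qquad \tN_k = \dim S^k \tV.\]
For $Y \subset [n] = \{1, \ldots, n\}$, the span of the $e_i$ with $i \in Y$ is $V_Y$. We identify subsets of $[n]$ with squarefree monomials. The letter $I$ always denotes a $p$-subset of $[n]$. Degrees are fixed, and implied constants may depend on them.

\section{Some Preliminary Lemmas \label{sec:pre}}

The wedge product is a perfect pairing $E_{p,d} \otimes E_{n-p,j} \to \oo(c)$. Hence any forms $f_1, \ldots, f_t \in S^c \tV = R_c^*$ define a map
\[\psi \colon H^0(E_{n-p,j})^{\oplus t} \to Z := H^0(E_{p,d})^*, \qquad (\omega_l) \mapsto \sum_l f_l(\,\cdot \wedge \omega_l).\]

\begin{lm} \label{koszul}
If $f_1, \ldots, f_t$ is a basis of a general $W$, then $\beta_{p+1,p+d+1} = \dim \operatorname{coker} \psi$ and $\beta_{p,p+d+1} = \dim \ker \psi$.
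\end{lm}
\begin{proof}
By \eqref{hf}, we have $A_i = R_i$ for $i \leq d$, and $A_i = (W \otimes R_{c-i})^*$ for $i > d$. Consider the strand
\[\wedge^{p+2} R_1 \otimes A_{d-1} \to \wedge^{p+1} R_1 \otimes A_d \to \wedge^p R_1 \otimes A_{d+1} \to \wedge^{p-1} R_1 \otimes A_{d+2}\]
of the Koszul complex. The first map has cokernel $H^0(E_{p,d})$. The last map is dual to $t$ copies of $\wedge^{n-p+2} R_1 \otimes R_{j-1} \to \wedge^{n-p+1} R_1 \otimes R_j$, so its kernel is dual to $H^0(E_{n-p,j})^{\oplus t}$. Up to sign, the middle map induces the transpose of $\psi$.
\end{proof}

For $p = 0$ and $p = n$, the map $\psi$ has maximal rank by \eqref{hf}. It therefore suffices, for each $1 \leq p \leq n - 1$, to find one tuple $(f_l)$ for which $\psi$ has maximal rank.

The space $Z$ is a subspace of $\wedge^{p+1} \tV \otimes S^d \tV$. It is spanned by the duals of the fibers of $E_{p,d}$, which are
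\[K_x = (x \wedge \wedge^p \tV) \otimes x^d.\]
The pairing identifies $K_x$ with the fiber of $E_{n-p,j}$ at $x$. If $f_l = \sum_x a_{x,l} x^c$, then up to a scalar $\psi$ is the composition
\begin{equation} \label{factor}
H^0(E_{n-p,j})^{\oplus t} \xrightarrow{\ \mathrm{ev}\ } \bigoplus_x K_x \to Z, \qquad \mathrm{ev}(\omega_1, \ldots, \omega_t) = \Big(\sum_l a_{x,l}\, \omega_l(x)\Big)_x.
\end{equation}
For one value of $t$, the first map is understood by the construction that Eisenbud and Schreyer used for pure resolutions \cite{es}.

\begin{lm} \label{es}
Let $t = g := n - p + j + 1$. For $g z_{n-p,j}$ general points $x$ and general coefficients $a_{x,l}$, the map $\mathrm{ev}$ is an isomorphism.
\end{lm}
\begin{proof}
Let $\Gamma \subset \pp^n \times \pp^j \times \pp^1$ be the intersection of $n + j + 1$ general divisors of type $(1,1,1)$. It consists of $(n + j + 1)!/(n!\, j!) = g z_{n-p,j}$ reduced points. Put $\mathcal{E} = \Omega^{n-p}(g) \boxtimes \oo \boxtimes \oo(g - 1)$.

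For $1 \leq i \leq n + j + 1$, the bundle $\mathcal{E}(-i,-i,-i)$ has no cohomology. Indeed, the second factor is acyclic if $i \leq j$, the third is acyclic if $i = g$, and the first is acyclic for all other such $i$ by Bott's formula. The Koszul resolution of $\oo_\Gamma$ now gives $H^0(\mathcal{E}) \simeq H^0(\mathcal{E}|_\Gamma)$, and this is an instance of $\mathrm{ev}$.
\end{proof}

Next we set up the passage to $H$. In $\Lambda \otimes S^k \tV$, we attach to a \emph{full point} $x \in \tV$ and to a \emph{Koszul point} $x \in V$ the respective subspaces
\[\Lambda \otimes x^k \qquad \text{and} \qquad (x \wedge \wedge^{p-1} V) \otimes x^k.\]
Write $Z'$, $K'_x$ and $z'$ for the analogues on $H$ of $Z$, $K_x$ and $z_{p,d}$. One checks that
\begin{equation} \label{zz}
\frac{z'}{n} = \frac{\tN_d}{p + d + 1} \qquad \text{and} \qquad z_{p,d} = \tN_d + (n - p) \frac{z'}{n}.
\end{equation}

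\begin{lm} \label{horace}
For $1 \leq p \leq n - 1$, contraction of the first factor with $x_0$ gives an exact sequence
\[0 \to Z' \to Z \xrightarrow{\ \iota\ } \Lambda \otimes S^d \tV \to 0.\]
If $x \notin V$, then $\iota$ maps $K_x$ isomorphically onto the subspace of the full point $x$. If $x \in V$, it maps $K_x$ onto the subspace of the Koszul point $x$, with kernel $K'_x$.
\end{lm}
\begin{proof}
The assertions about $K_x$ are immediate. They show that $\iota$ is surjective and kills $Z'$. Exactness follows by comparing dimensions using \eqref{zz}.
\end{proof}

\begin{defi}
We write $T(k, m)$ for the statement that $mn$ general Koszul points and $N_k - mp$ general full points of $V$ give a direct sum decomposition of $\Lambda \otimes S^k V$.
\end{defi}

We will prove such statements by moving the points along arcs $x(\eps) \in V[\eps, \eps^{-1}]$, each designated as full or Koszul. A Koszul arc has \emph{type} $i$ if its leading coefficient as $\eps \to 0$ is $e_i$; all our Koszul arcs will have a type.

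Let $M \subset M' \subset S^k V$ be subspaces. The \emph{limit} of an arc is the leading coefficient of $x(\eps)^k$ in $S^k V/M$. When $M' = S^k V$, we also allow an automorphism of $S^k V/M$, depending on $\eps$ and common to all the arcs, to be applied first. A collection of arcs \emph{fills} $M'/M$ if, for every $I$, the limits of the full arcs and of the Koszul arcs with type in $I$ form a basis of $M'/M$.

\begin{lm} \label{fill}
Suppose that the successive quotients of a filtration of $S^k V$ can be filled using a total of $m$ Koszul arcs of each type. Then $T(k, m)$ holds.
\end{lm}
\begin{proof}
A Koszul arc of type $i$ with limit $v$ has limiting subspace $\bigoplus_{I \ni i} \langle e_I \otimes v \rangle$, where $e_I = \bigwedge_{a \in I} e_a$. So the limiting subspaces of arcs filling $M'/M$ span $\Lambda \otimes M'/M$.

If some fixed points span $\Lambda \otimes S^k V/M'$, then by semicontinuity these points and the $x(\eps)$ together span $\Lambda \otimes S^k V/M$ for general $\eps$. Descending through the filtration, we obtain $mn$ Koszul points and $N_k - mp$ full points that span $\Lambda \otimes S^k V$. The sum is direct for dimension reasons.
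\end{proof}

Two observations will be used repeatedly.

First, for subspaces $B, Y \subset V$ and any $M$, we can pass from $M$ to $M + S^2 B \cdot S^{k-2}(B + Y)$ using only full arcs, one dimension at a time. Indeed, we adjoin the vectors $b^{k-l} y^l$ in order of increasing $l \leq k - 2$, and each new one is, up to a scalar, the limit of $b + \eps y$.

Second, our spaces $M$ and $M'$ will be spanned by monomials. Each arc will vary in an irreducible family whose limits span the space with basis a set of monomials, called the \emph{support} of the arc. If some arcs can be matched with distinct monomials in their supports, then general choices of them have independent limits, by multilinearity of the wedge product. A general choice does this for all $I$ at once.

\section{\boldmath The Case of Large $p$ \label{sec:large}}

\begin{prop} \label{large}
For each $k \geq 6$ there is a $P$ such that $T(k, m)$ holds whenever $P \leq p \leq n$ and $0 \leq m \leq N_k/(p + k + \frac12)$.
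\end{prop}

The filtration will be built from random coordinate subspaces. We say that a set is \emph{covered} by a family of sets if it is contained in one of them.

\begin{lm} \label{cover}
Fix $h \geq 1$ and $0 < \eta < 1$. Let $W_1, \ldots, W_l$ be independent random subsets of a set $Y$, containing each element independently with probability $s$, where $s|Y| \geq h$. For $0 < \delta < 1$, the proportion of uncovered $h$-subsets of $Y$ is at most
\[\max\big(\delta,\ \exp(-(1 - \eta) l s^h)\big),\]
except with probability $\exp(-\Omega(\delta s |Y| l))$.
\end{lm}
\begin{proof}
Expose the sets in turn. Suppose that the family $\mathcal{U}$ not yet covered has density at least $\delta$, and let $X$ count its members contained in $W_i$. Put $\mu = \ee X = s^h |\mathcal{U}|$. Summing over ordered pairs of intersecting, possibly equal, members of $\mathcal{U}$, we have
\[\Delta := \sum s^{|\sigma \cup \sigma'|} \leq 2^h \mu (s|Y|)^{h-1}.\]
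Thus $\mu^2/\Delta \geq \kappa$ for a fixed $\kappa = \Omega(\delta s |Y|)$. Janson's inequality states that $\log \ee e^{-\theta X} \leq -\theta \mu + \theta^2 \Delta/2$ for $\theta \geq 0$ \cite[proof of Theorem 2.14]{jlr}.

Put $X_i = X/\mu$, or $X_i = 1$ if the density of $\mathcal{U}$ has fallen below $\delta$. Conditionally on the earlier sets, $\log \ee e^{-\eta \kappa X_i} \leq -\eta \kappa + \eta^2 \kappa/2$. By Markov's inequality, $\sum X_i \geq (1 - \eta) l$ except with probability $\exp(-\eta^2 \kappa l/2)$. As long as the density is at least $\delta$, step $i$ multiplies it by $1 - s^h X_i$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{large}]
Fix $\eta > 0$, small in terms of $k$. In this proof, $o(1)$ refers to $p \to \infty$, uniformly in $n \geq p$. Put
\[N = N_k, \quad \tau = \eta/p, \quad s = \tau^{1/(k-1)}, \quad Q = \lceil s^{-1} \log^2 p \rceil, \quad \delta = n^{-1/4}.\]
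Note that $s = \Omega(n^{-1/5})$ and $pQs^k \geq \eta \log^2 p$. An index $\mu = (i, r) \in [n] \times [Q]$ has \emph{label} $i$ and \emph{stage} $r$, and we write $e_\mu = e_i$. Choose independent random sets $W_\mu \subset [n]$ of density $s$. With probability $1 - o(1)$ they satisfy:
\begin{enumerate}
\item[(a)] Any $b \leq 3$ of them have $(1 + o(1)) s^b n$ common elements.
\item[(b)] The bound of Lemma~\ref{cover} holds for every subfamily $(W_\mu)_{\mu \in J}$, with $(Y, h) = ([n], k)$, and also with $(Y, h) = (W_\nu, k - 1)$ for every $\nu \notin J$.
\item[(c)] If $J \subset I \times [Q]$ and $|J| \geq (1 - 2\delta) pQ$, then $J$ leaves a proportion at most $\eta/p$ of the $k$-subsets of $[n]$ uncovered.
\end{enumerate}
Here (a) is Chernoff's bound. For (b), there are at most $(nQ)^l$ subfamilies of size $l$, while $\delta s^2 n = \Omega(n^{7/20})$. If $\delta \leq \eta/p$, then (c) follows from (b). Otherwise $\log n = O(\log p)$, and we apply Lemma~\ref{cover} with $\eta/p$ in place of $\delta$. Each $J$ fails with probability $\exp(-\Omega(spQ))$, and the number of $J$ is
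\[\exp\big(O(p \log n + pQ\delta \log(1/\delta))\big) = \exp(o(spQ)).\]

\medskip
\noindent\emph{Step 1.} Using only full arcs, we reach
\[M_0 = \sum_{\mu, \nu} S^2 \langle e_\mu, e_\nu \rangle \cdot S^{k-2}\big(\langle e_\mu, e_\nu \rangle + V_{W_\mu \cap W_\nu}\big),\]
where the sum includes $\mu = \nu$. Since $2k - 6 > k - 1$, property (a) gives
\[\dim M_0 = O\big((nQ)^2 (s^2 n)^{k-2} + nQ (sn)^{k-2}\big) = o(N/p).\]

\medskip
\noindent\emph{Step 2.} We adjoin the spaces $e_\nu \cdot S^{k-1} V_{W_\nu}$ one at a time, in order of increasing stage. The monomials that are new when $\nu$ is reached form the \emph{block} of $\nu$. Let $r$ be the stage of $\nu$.

The arcs $e_\nu + \eps y$ with $y \in V_{W_\nu}$ have limits proportional to $e_\nu y^{k-1}$, so their support is the whole block. They serve as full arcs. To each $\mu$ of stage less than $r$ we attach Koszul arcs whose type is the label of $\mu$. If $e_\mu = e_\nu$, we use the arcs just described. Otherwise we use
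\[e_\mu + \eps e_\nu + \eps^2 y, \qquad y \in V_{W_\mu \cap W_\nu}.\]
In the $k$th power, the terms of degree at most $k - 2$ in $y$ lie in $M_0$, and $e_\mu y^{k-1}$ was adjoined earlier. So the limit is again proportional to $e_\nu y^{k-1}$.

Put $\zeta = Qs^{k-3} + (s^2 n)^{-1}$. Since $k \geq 6$, both $Q\zeta$ and $Q\delta$ are $o(1)$. Let $Y = W_\nu$, or let $Y = W_\mu \cap W_\nu$ with $e_\mu \neq e_\nu$. We claim that $e_\nu \sigma$ lies in the block for all but a proportion $O(\zeta)$ of the $(k-1)$-subsets $\sigma$ of $Y$.

Indeed, a proportion $O(1/|Y|)$ of the $\sigma$ contain the label of $\mu$ or of $\nu$. For any other $\sigma$, if $e_\nu \sigma$ is not new, then it contains the label of some $\lambda \neq \mu, \nu$, and at least $k - 3$ further elements of $\sigma$ lie in $W_\lambda$. Each label belongs to $Q$ indices, so by (a) this has probability $O(Qs^{k-3})$, as claimed.

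Now put
\[B = \binom{|W_\nu|}{k-1} \qquad \text{and} \qquad F(l) = \min\big(1 - \delta,\ 1 - e^{-(1-\eta) l \tau}\big).\]
The function $F$ is concave, with $F(0) = 0$ and $F(l) \geq \frac12 \min(1, l\tau)$. By (a), (b) and the claim, the supports attached to any set $J$ of indices of stage less than $r$ together contain at least $(1 - C\zeta) F(|J|) B$ monomials, for a constant $C$.

Let $l_0 = p(r - 1)$. If $r > 1$, attach $\lfloor (1 - C\zeta) F(l_0) B/l_0 \rfloor$ Koszul arcs to each $\mu$ of stage less than $r$. For every $I$, concavity gives Hall's condition for the arcs with type in $I$. Their limits are therefore independent, and we complete them to a basis using general full arcs. The number of full arcs needed does not depend on $I$, and is at most
\[\big(\delta + e^{-(1-\eta)\eta(r-1)} + O(\zeta)\big) B.\]
As $nB = (1 + o(1)) k\tau N$, the number of full arcs in all the blocks is at most
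\[\frac{kN}{p} \left(\frac{\eta}{1 - e^{-(1-\eta)\eta}} + o(1)\right).\]

\medskip
\noindent\emph{Step 3.} The remaining monomials form a last block, of size $B' = (1 - o(1)) N$. Constant full arcs have the whole block as support. To each $\mu$ we attach
\[m' = \left\lfloor \frac{B' - \eta N/p}{pQ} \right\rfloor\]
Koszul arcs $e_\mu + \eps y$ with $y \in V_{W_\mu}$. Their limits are $y^k$.

We check Hall's condition for a set $J \subset I \times [Q]$ of size $l$. Supersets of uncovered sets are uncovered, so the proportion of uncovered $h$-subsets is nondecreasing in $h$. The bounds in (b) and (c) thus apply to all monomials of degree $k$, and not only to the squarefree ones.
\begin{itemize}
\item If $l \geq (1 - 2\delta) pQ$, then by (c) at most $\eta N/p \leq B' - m'l$ monomials are uncovered.
\item If $pQ/2 \leq l < (1 - 2\delta) pQ$, then by (b) at most $\max(\delta, \eta/2p) N$ monomials are uncovered. This is at most $2\delta B' + \eta N/2p \leq B' - m'l$.
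\item If $l < pQ/2$, then by (b) at least $0.6 \min(1, ls^k) N$ squarefree monomials are covered. As in Step 2, all but a proportion $O(\zeta)$ of the $k$-subsets of each $W_\mu$ lie in the last block. So at least $\frac12 \min(1, ls^k) N \geq m'l$ of the covered monomials lie in it.
\end{itemize}
We complete with at most $\eta N/p + pQ$ full arcs.

For $\eta$ small and $p$ large, the three steps use at most $(k + \frac14) N/p$ full arcs. Every type has the same number of Koszul arcs, which is consequently at least
\[\frac{N}{p} \left(1 - \frac{k + 1/4}{p}\right) \geq \frac{N}{p + k + 1/2}.\]
To reach any smaller $m$, we repeatedly replace one Koszul arc of each type in a block by $p$ general full arcs. Lemma~\ref{fill} finishes the proof.
\end{proof}

\section{\boldmath The Case of Bounded $p$ \label{sec:small}}

\begin{prop} \label{small}
Fix $k \geq 7$ and $p \geq 1$. If $m = (1 + o(1)) N_k/(p + k + 1)$ as $n \to \infty$, then $T(k, m)$ holds for large $n$.
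\end{prop}

Fix a large integer $q$, and suppose that each pair $\{a, b\} \subset [n]$ has a \emph{color} $(h(a,b), g(a,b)) \in \{0, \ldots, q - 1\}^2$. Call a $k$-set $\alpha$ \emph{good} if the minimum of $h$ over its pairs is nonzero and is attained at a single pair $\{u, v\}$. In that case, let $r(a) \in \{0, \ldots, q - 1\}$ be the residue of $g(u,a) + g(v,a)$ modulo $q$, and put
\[\varphi(\alpha) = q \cdot h(u,v) + \max_{a \in \alpha \smallsetminus \{u,v\}} r(a).\]
If $\alpha$ is not good, put $\varphi(\alpha) = q^2$.

An element $i \notin \alpha$ is \emph{admissible} for a good $\alpha$ if $h(i,a) > h(u,v)$ for all $a \in \alpha$, and $r(i) > r(a)$ for all $a \in \alpha \smallsetminus \{u,v\}$. This implies
\begin{equation} \label{adm}
\varphi(\alpha \cup \{i\} \smallsetminus \{a\}) > \varphi(\alpha) \qquad \text{for all $a \in \alpha$.}
\end{equation}
Let $\tau(\alpha) < 1$ be the probability that a new element, joined to $\alpha$ by uniformly random colors, is admissible; it is zero if $\alpha$ is not good. Put $\lambda(\alpha) = 1 - (1 - \tau(\alpha))^p$, and let $\bar\lambda$ be the mean of $\lambda$ over all colorings of a $k$-set.

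\begin{lm} \label{mean}
If $k \geq 7$ and $q$ is large, then $\bar\lambda > p/(p + k + 1)$.
\end{lm}
\begin{proof}
As $q \to \infty$, the scaled values $h/q$ and $r/q$ become independent and uniform. The probability $X$ that a new element meets the condition on $h$ then has distribution function $x^{(k-1)/2}$ on $[0,1]$. Hence
\[\ee X = \frac{k-1}{k+1}, \qquad \ee X^2 = \frac{k-1}{k+3}, \qquad \ee X^{-1} = \frac{k-1}{k-3}.\]
Given $X$, let $Y$ be binomial with parameters $(p, X)$. Then $\bar\lambda$ tends to $L = \ee[Y/(k - 2 + Y)]$. By the Cauchy--Schwarz inequality,
\[L \geq \frac{(\ee Y)^2}{\ee[Y(k - 2 + Y)]} = \frac{p}{p + k + \frac{4(p-1)}{(k-1)(k+3)}},\]
which suffices for $p \leq 8$.

For $p \geq 9$, let $Y'$ be binomial with parameters $(p + 1, X)$. By Jensen's inequality,
\[\ee\left[\frac{1}{k - 2 + Y} \,\Big|\, X\right] = \frac{1}{(p+1)X}\, \ee\left[\frac{Y'}{k - 3 + Y'} \,\Big|\, X\right] \leq \frac{1}{k - 3 + (p+1)X}.\]
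The right side is a concave function of $X^{-1}$. A second application of Jensen's inequality gives
\[1 - L \leq \frac{(k-1)(k-2)}{(k-3)(p+k)}.\]
This is less than $(k+1)/(p+k+1)$ when $p > 2(k+1)/(k-5)$, and in particular when $p \geq 9$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{small}]
Fix $q$ as in Lemma~\ref{mean}, and define $\eta \in (0,1)$ by $(1 - \eta)\bar\lambda = p/(p + k + 1)$. Put $N = \binom{n}{k}$, and let $\ell = \lfloor \sqrt{\log n} \rfloor$ and $D = \log^2 n$. By Chernoff's bound, a random coloring satisfies:
\begin{enumerate}
\item[($*$)] For each set $S$ of at most $k\ell + p$ elements, each way of coloring the pairs joining a new element to $S$ is realized by $(1 + O(n^{-1/3}))\, n q^{-2|S|}$ elements.
\end{enumerate}
We first use full arcs to reach the span $M$ of the monomials that are not squarefree. We then fill $S^k V/M$ in one step, applying the automorphism $\alpha \mapsto \eps^{2\varphi(\alpha)} \alpha$.

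\medskip
\noindent\emph{The arcs.} A \emph{box} is a collection of $k$ disjoint $\ell$-sets such that pairs inside a part have color $(0,0)$, all pairs joining two given parts have the same color, and the transversals are good. It is an \emph{$i$-box} if $i$ lies outside it, is joined to each part by a single color, and is admissible for the transversals. The functions $\varphi$, $\tau$ and $\lambda$ are constant on the transversals of a box, and its other $k$-subsets are not good.

Let $y$ be a general vector supported on a box. The constant full arc $y$ has the transversals as its support. For an $i$-box, the same is true of the Koszul arc $\eps^{-1} e_i + y$, by \eqref{adm}.

The \emph{star} of a $(k-1)$-set $\sigma$ consists of all $k$-sets containing $\sigma$. It is the support of the full arcs
\[\eps^{-C} \sum_{a \in \sigma} e_a + \sum_{b \notin \sigma} \eps^{-2\varphi(\sigma \cup \{b\})} y_b e_b, \qquad y_b \in \cc,\]
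where $C$ is a large constant.

\medskip
\noindent\emph{Choice of boxes.} Let $\nu_I(\alpha)$ be the number of elements of $I$ admissible for $\alpha$. Call a box \emph{$I$-typical} if the proportion of its transversals with $\nu_I = 0$ is within $\ell^{-1/3}$ of $1 - \lambda$. For $i \in I$, call an $i$-box \emph{$I$-typical} if the mean of $1/\nu_I$ over its transversals is within $\ell^{-1/3}$ of $\lambda/(p\tau)$. The latter number is the expectation of $1/(1 + Y)$ for $Y$ binomial with parameters $(p - 1, \tau)$.

Build the boxes having a given good $\alpha$ as a transversal by adding one element at a time. By ($*$), their number is independent of $\alpha$ up to a factor $1 + o(1)$. The same holds for the $i$-boxes through $\alpha$, if $i$ is admissible.

Suppose $\alpha \cap I = \emptyset$. Again by ($*$), the colors joining the added elements to $I$ (or to $I \smallsetminus \{i\}$, for $i$-boxes) are within total variation distance $o(1)$ of being independent and uniform. For such colors, disjoint transversals contribute independently, so the two averages above have variance $O(1/\ell)$ and bias $O(1/\ell)$. Thus a proportion $1 - o(1)$ of the boxes, and of the $i$-boxes, through $\alpha$ are $I$-typical.

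Select boxes, and $i$-boxes for each $i$, independently at random, with probabilities making the expected number through each such $\alpha$ equal to $(1 + o(1)) D$. By Chernoff's bound we may assume, for all $\alpha$, $i$ and $I$ as above, that the actual number is $(1 + o(1)) D$ and that only $o(D)$ of them fail to be $I$-typical.

\medskip
\noindent\emph{Numbers of arcs.} Put $\rho(\alpha) = \eta$ if $\alpha$ is good, and $\rho(\alpha) = 1$ otherwise. Up to factors $1 + o(1)$, we use:
\begin{itemize}
\item $(1 - \eta) \frac{\lambda}{p\tau} \cdot \ell^k/D$ Koszul arcs for each selected $i$-box;
\item $(1 - \eta)(1 - \lambda) \cdot \ell^k/D$ full arcs for each selected box;
\item $\frac1k \sum_{\alpha \supset \sigma} \rho(\alpha)$ full arcs for the star of each $\sigma$.
\end{itemize}
By ($*$), this gives $(1 + o(1))(1 - \eta) \bar\lambda N/p = (1 + o(1)) m$ arcs of each type, and $(1 + o(1))(N - mp)$ full arcs. The listed numbers tend to infinity uniformly. We can therefore choose integer values for which the totals are exactly $m$ and $N - mp$.

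\medskip
\noindent\emph{The matching.} Fix $I$. It suffices to find a fractional perfect matching between the $k$-sets and the arcs that are full or have type in $I$. So we let each such arc distribute a unit mass over its support.

Arcs from boxes and $i$-boxes use only the transversals disjoint from $I$. The mass is proportional to $1/\nu_I$ for a typical $i$-box, is uniform on $\{\nu_I = 0\}$ for a typical box, and is uniform in the atypical cases. Every good $\alpha$ disjoint from $I$ receives $1 - \eta + o(1)$ in this way, whether or not $\nu_I(\alpha) = 0$.

Each star gives $(1 + o(1)) \rho(\alpha)/k$ to each of its members. If $\alpha$ meets $I$, we choose $i \in \alpha \cap I$ and let the star of $\alpha \smallsetminus \{i\}$ give it a further $1 - \rho(\alpha)$. This diverts at most $p$ from the mass $\Omega(n)$ of any star.

Now each $\alpha$ receives $1 + e(\alpha)$, where $\max |e| = o(1)$ and $\sum e(\alpha) = 0$. For each ordered pair $(\alpha, \alpha')$, move the signed mass $e(\alpha)/N$ from $\alpha$ to $\alpha'$. Do so by exchanging one element at a time, dividing the mass equally among all shortest routes. Each exchange redistributes mass within one star. By symmetry under permutations of $[n]$, the amount that a star gives to any one member changes by at most $2 \max |e|$, so it remains positive. Every $\alpha$ now receives exactly $1$, and Lemma~\ref{fill} applies.
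\end{proof}

\section{Construction of Universal Families \label{sec:univ}}

Call a family of linear maps $\Phi_\xi$ on a space $X \oplus Y$ \emph{universal} if, for every subspace $U \subset Y$, some $\Phi_\xi$ has maximal rank on $X \oplus U$. If each $\Phi_\xi$ depends algebraically on a further parameter, then universality is an open condition on that parameter. Indeed, the pairs consisting of a parameter and a subspace $U$ for which every $\xi$ fails form a closed set, and Grassmannians are proper.

We begin with transversality in an exterior power. A \emph{gate} on $\cc^n$ is a family of operators on the exterior algebra, of the form $\{\wedge g\}$ or $\{1 + \wedge g\}$, where $g$ runs over a maximal torus of $\mathrm{GL}_n$. The recursion in the next proof is modeled on that of the Bene\v{s} network \cite{benes}.

\begin{lm} \label{gates}
There is a sequence of $6(n - 1)$ gates such that, for every $p$ and all subspaces $B, B' \subset \wedge^p \cc^n$, the product $G$ of general members of these gates satisfies $GB \cap B' = 0$ or $GB + B' = \wedge^p \cc^n$.
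\end{lm}
\begin{proof}
Give $\wedge^p \cc^n$ the bilinear form for which the monomials are orthonormal. It suffices to make $GB$ pair perfectly with any given subspace $B''$ of the same dimension $\kappa$. We use induction on $n$, the cases $n = 1$ and $p \in \{0, n\}$ being trivial. Write $\wedge^p \cc^n = F_0 \oplus F_1$, where $F_1$ is spanned by the monomials containing $n$.

We claim that three gates suffice to degenerate $B$ to a sum $B_0 \oplus B_1$ with $B_i \subset F_i$ and $\dim B_1 = \lfloor \kappa p/n \rfloor$.

Let $\Pi_i$ be the projection onto the monomials containing $i$, and $\Pi_B$ the Hermitian projection onto $B$. We have $\operatorname{rank} \Pi_i|_B \geq \operatorname{tr}(\Pi_i \Pi_B)$ and $\sum \Pi_i = p$. So some $\Pi_i$ has rank at least $\kappa p/n$ on $B$. Similarly, some $1 - \Pi_i$ has rank at least $\kappa - \kappa p/n$ on $B$. The torus of invertible circulant matrices contains the cyclic shifts. After applying a general circulant, we may therefore assume that both inequalities hold with $i = n$. Consider the matroid on the monomials whose bases are the nonzero Pl\"ucker coordinates of $B$. It has a basis with at least $\kappa p/n$ elements in $F_1$, and a basis with at most that many.

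Choose general rational numbers $a_i < b_i$ for $i < n$. Give a monomial $I$ the weight $\sum_{i \in I} a_i$ if $n \notin I$, and the weight $\theta + \sum_{i \in I \smallsetminus \{n\}} b_i$ otherwise. As $\theta$ increases from $-\infty$ to $\infty$, the order of the weights changes by one adjacent transposition at a time. The basis of least weight therefore changes by at most one element at a time, while its number of elements in $F_1$ goes from the maximum to the minimum. So for some $\theta$ this basis is unique and has exactly $\lfloor \kappa p/n \rfloor$ elements in $F_1$.

These weights are the orders in $\eps$ of the entries of $(1 + \wedge g')(\wedge g)$, where $C$ is large and
\[g = \operatorname{diag}(\eps^{a_1}, \ldots, \eps^{a_{n-1}}, \eps^{\theta + C}), \qquad g' = \operatorname{diag}(\eps^{b_1 - a_1}, \ldots, \eps^{b_{n-1} - a_{n-1}}, \eps^{-C}).\]
Under this operator, $B$ tends to the span of the basis of least weight. This proves the claim.

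Degenerate $B''$ in the same way. The gates for $\cc^{n-1}$ act on both $F_0 = \wedge^p \cc^{n-1}$ and $F_1 \simeq \wedge^{p-1} \cc^{n-1}$. By induction, their general product makes $B_i$ pair perfectly with $B''_i$ for both $i$. We place them, enlarging their tori to maximal ones, between the three gates for $B$ and the transposes of the three gates for $B''$. The result follows by semicontinuity.
\end{proof}

\begin{lm} \label{network}
Let $w \geq 1$ and $a = 6n(n - 1)w$, and let $y_1, \ldots, y_a \in V$ be general. Put
\[X = \bigoplus_{i=1}^a y_i \wedge \wedge^{p-1} V \qquad \text{and} \qquad Y = \Lambda^{\oplus w},\]
so that $X \oplus Y \subset \Lambda \otimes \cc^{a+w}$. For every $e$, the family of maps $X \oplus Y \to \Lambda \otimes \cc^e$ induced by the linear maps $\pi \colon \cc^{a+w} \to \cc^e$ is universal.
\end{lm}
\begin{proof}
By openness we may choose the $y_i$. We let the gates of Lemma~\ref{gates} act on $F = \wedge^p V^*$, and take for the $y_i$ the eigenbases in $V$ of their tori, repeated $w$ times. By rescaling the last $w$ coordinates and passing to a limit, we may assume that the given subspace is $U = \bigoplus U_l$ with $U_l \subset \Lambda$. Put $B_l = U_l^\perp \subset F$.

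Dually, $\pi$ amounts to a vector space $L$ with $a + w$ linear forms. Each form imposes conditions on $\sigma \in L \otimes F$: its value must be killed by contraction with $y_i$, or must lie in $B_l$. We build $L$ and the forms step by step, together with an \emph{output} form $o$. At every step the conditions will be independent, and $o$ will map their space of solutions isomorphically onto a subspace $B \subset F$. We start with $L = \cc$, $o = \mathrm{id}$ and $B = F$.

To apply a member of a gate, given by $g$ with distinct eigenvalues $\lambda_1, \ldots, \lambda_n$, adjoin $p$ new coordinates $u_0, \ldots, u_{p-1}$ to $L$. Put
\[P(\lambda) = o \lambda^p + u_{p-1} \lambda^{p-1} + \cdots + u_0,\]
and attach the form $P(-\lambda_i)$ to the $i$th vector of the eigenbasis. In this basis, the new conditions say that the $I$th component of $P$ vanishes at $-\lambda_i$ for $i \in I$. They have the unique solution $P_I = o_I \prod_{i \in I} (\lambda + \lambda_i)$. Taking $P(0)$ or $o + P(0)$ as the new output replaces $B$ by $(\wedge g) B$ or $(1 + \wedge g) B$.

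For $l = 1, \ldots, w$ in turn, we apply the gates so as to make $B$ transverse to $B_l$. If $B + B_l = F$, we attach the form $o$ to $U_l$, which replaces $B$ by $B \cap B_l$. Otherwise $B \cap B_l = 0$. We then adjoin a coordinate $u$, attach it to $U_l$, and take $o + u$ as the output, which replaces $B$ by $B \oplus B_l$.

At the end, the conditions are independent on $L \otimes F$ and have no nonzero solution in $(\ker o) \otimes F$. The first fact gives maximal rank for $e \geq \dim L$, and the second gives it for $e < \dim L$.
\end{proof}

We now realize these maps by points. A \emph{configuration in degree $k$} consists of Koszul points, full points and \emph{test points}. A test point $y$ contributes a summand $\Lambda \otimes y^k$ to $Y$, and the other points contribute their subspaces to $X$. A full point $x \in e_0 + V$ may be \emph{doubled}. It then counts twice, and contributes a second summand $\Lambda$ to $X$, mapping to $\Lambda \otimes x^{k-1} \xi_x$ for a parameter $\xi_x \in V$. We thus obtain a family of maps $X \oplus Y \to \Lambda \otimes S^k \tV$, whose only parameters are the directions $\xi = (\xi_x)$.

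\begin{prop} \label{lines}
Fix $b \geq 2$ and $k \geq 2b + 8$, and let $n$ be large. Let $1 \leq w = O(n^b)$ and $a = 6n(n-1)w$, and let $1 \leq e \leq a + w$. There is a universal configuration in degree $k$ with $a$ Koszul points and $w$ test points, all general in $V$, and $\tN_k - e$ full points off $H$.

All the full points are general and not doubled, except for $O(n^{2b+4})$ \emph{special} ones, which form a general member of an irreducible family. Counted with multiplicity, the special points can be partitioned in each of the following ways:
\begin{enumerate}
\item[(1)] into two sets, each imposing independent conditions on forms of degree $k - 1$;
\item[(2)] into a bounded number of sets, each consisting of general points.
\end{enumerate}
\end{prop}
\begin{proof}
Let $y_1, \ldots, y_{a+w}$ be the Koszul and test points. Up to a change of basis in $\cc^e$, a general $\pi$ is the quotient by relations $[y_i] = \sum_{l \leq e} c_{il} [y_l]$ for $i > e$. We break these into short relations using auxiliary symbols:
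\[[u_{il}] = [u_{i-1,l}], \qquad [v_{il}] = [v_{i,l-1}] + c_{il} [u_{il}] \qquad (i > e,\ 1 \leq l \leq e),\]
where $u_{el} = y_l$ and $v_{ie} = y_i$, and $[v_{i0}] = 0$. Each relation defines one symbol in terms of earlier ones and involves at most three symbols. Each symbol occurs in at most three relations.

Represent the auxiliary symbols by general points of $\pp^n$. For each relation choose a further general point, its \emph{hub}, and join it by lines to the points occurring in the relation. This gives a graph of $O(n^{2b+4})$ lines, with at most three at each vertex.

We claim that for $k' \in \{k - 1, k\}$, the vertices and $k' - 1$ further points on each line impose independent conditions on forms of degree $k'$. The vertices alone do, being general in $H$ or in $\pp^n$. So it suffices to show that every form of degree $k'$ on a line $\overline{xu}$ of the graph, vanishing at $x$ and $u$, extends to a form vanishing on all the other lines.

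Put $h = k' - 2 \geq 2b + 5$. By the theorem of Hartshorne and Hirschowitz \cite{hh}, a union of $\lfloor \tN_h/(h+1) \rfloor$ general lines imposes independent conditions on forms of degree $h$. A subspace of $S^h \tV$ of dimension $O(n^{2b+4})$ therefore meets $S^h \langle x, u \rangle$ trivially when $\overline{xu}$ is a general line. This applies to the span of the lines of the graph through neither $x$ nor $u$. So the forms of degree $h$ vanishing on those lines restrict onto all forms of degree $h$ on $\overline{xu}$. Now multiply by a linear form vanishing at $x$ and its other neighbors but not at $u$, and by the analogous form for $u$. This proves the claim.

The special points are the hubs, doubled, together with $k - 1$ general points on each line. The other full points are chosen to give a basis of $S^k \tV$ modulo the span of the lines.

Let $x$ be a hub and $u$ a neighbor. The quotient of $S^k \langle x, u \rangle$ by the $k$th powers of $x$ and of the $k - 1$ chosen points has dimension one, and both $u^k$ and $x^{k-1} u$ are nonzero in it. So by choosing $\xi_x$, we can make $x^{k-1} \xi_x$ congruent to any linear combination of the $k$th powers of the neighbors of $x$. We choose the combination given by the relation of $x$.

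By the claim, the full points then give independent vectors of $S^k \tV$. The quotient by their span has basis $y_1^k, \ldots, y_e^k$, and the $y_i^k$ map to it by $\pi$. Hence there are $\tN_k - e$ full points, and the configuration is universal by Lemma~\ref{network}.

For (1), put one copy of each hub in each set. Of the $k - 1$ points on each line, put one in the first set and the others in the second, and apply the claim with $k' = k - 1$. For (2), split the lines into a bounded number of families of disjoint lines. One general point on each line of such a family gives a set of general points, as does one copy of each hub.
\end{proof}

\section{The Inductive Argument \label{sec:ind}}

We first raise the degree of a configuration. When there are no test points or doubled points, universality simply means maximal rank.

\begin{lm} \label{raise}
Assume $T(k, m)$. Consider a universal configuration in degree $k - 1$ whose full points lie off $H$, and whose Koszul and test points are general in $V$ and number at most $N_k - mp$. Adding $mn$ general Koszul points and $N_k - mp$ general full points gives a universal configuration in degree $k$.
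\end{lm}
\begin{proof}
For each old Koszul or test point $y$, put one of the new full points at $y + \eps e_0$. Take the other new points general in $V$. For $\eps \neq 0$, we may replace each vector $\omega \otimes y^k$ attached to $y$ by
\[\omega \otimes \frac{(y + \eps e_0)^k - y^k}{\eps}\]
without changing the rank on any $X \oplus U$.

Now set $\eps = 0$. By $T(k, m)$, the new points map isomorphically onto $\Lambda \otimes S^k V$. Differentiation with respect to $e_0$ identifies the quotient by this subspace with $\Lambda \otimes S^{k-1} \tV$. There the old points give the original family, up to nonzero scalars. So the family is universal at $\eps = 0$, and we conclude by openness.
\end{proof}

\begin{lm} \label{twice}
Fix $d \geq 7$, let $n$ be large, and let $1 \leq p \leq n - 1$ and $m = z'/n + O(n)$. Consider a universal configuration in degree $d - 2$ with $\tN_{d-2} - e$ full points off $H$. Suppose that it has $m_2 n$ Koszul points and $w$ test points, general in $V$, where $m_2 n + w = o(n^{d-2})$. By adding general points, we obtain a universal configuration in degree $d$ with $mn$ Koszul points and $\tN_d - (m - m_2) p - e$ full points.
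\end{lm}
\begin{proof}
Let $P$ be as in Proposition~\ref{large}, for both $k = d - 1$ and $k = d$. Put $m_1 = 0$ if $p < P$, and $m_1 = \lfloor N_{d-1}/(p + d + 1) \rfloor$ otherwise. Let $m_0 = m - m_1 - m_2$. Since $\tN_d = N_d + N_{d-1} + \tN_{d-2}$, it suffices to apply Lemma~\ref{raise} with $T(d - 1, m_1)$ and then with $T(d, m_0)$. For this we need these two statements and the inequalities
\[m_2 n + w \leq N_{d-1} - m_1 p \qquad \text{and} \qquad (m_1 + m_2) n + w \leq N_d - m_0 p.\]

If $p < P$, then $m_0 = (1 + o(1)) N_d/(p + d + 1)$ by \eqref{zz}. So Proposition~\ref{small} applies, and the remaining requirements are clear.

If $p \geq P$, then $m_0 = N_d/(p + d + 1) + O(n^{d-2}/p)$. This is at most $N_d/(p + d + \frac12)$, so Proposition~\ref{large} gives both statements. Moreover $N_{d-1} - m_1 p = \Omega(n^{d-2})$. Finally, $n N_{d-1} \leq d N_d$ gives
\[N_d - m_0 p - m_1 n \geq \frac{N_d}{p + d + 1} - O(n^{d-2}) = \Omega(n^{d-1}). \qedhere\]
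\end{proof}

\begin{prop} \label{window}
Fix $d \geq 7$, let $n$ be large, and let $1 \leq p \leq n$. For $\gamma$ general points $x$, the subspaces $K_x$ are independent if $\gamma \leq z_{p,d} - 2n^2$, and they span $Z$ if $\gamma \geq z_{p,d} + 2n^2$.

For $p < n$, this remains true if the points consist of general ones together with a given set $\Sigma \subset \pp^n \smallsetminus H$ imposing independent conditions on forms of degree $d - 2$.
\end{prop}
\begin{proof}
Let $w_n$ be the least integer such that, for some $a$, the $K_x$ at $a$ general points are independent and those at $a + w_n$ general points span. Let $p < n$, and take such an $a$ for $H$, so that $a \leq z' \leq a + w_{n-1}$.

Extend $\Sigma$ by general points to a set giving a basis of $S^{d-2} \tV$. Apply Lemma~\ref{twice} with $m_2 = w = e = 0$, and with $m = \lceil z'/n \rceil$ or $m = \lfloor z'/n \rfloor$. It shows that $mn$ general Koszul points and $\tN_d - mp$ full points, including $\Sigma$, give a direct sum decomposition of $\Lambda \otimes S^d \tV$.

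By Lemma~\ref{horace}, the $K_x$ at $a$ general points of $H$ and $\tN_d - p\lceil z'/n \rceil$ points off $H$ are independent. Likewise, those at $a + w_{n-1}$ general points of $H$ and $\tN_d - p\lfloor z'/n \rfloor$ points off $H$ span $Z$. Thus $w_n \leq w_{n-1} + p$ whenever $n > \max(p, n_1)$, where $n_1$ depends only on $d$, and this bound is realized by sets containing $\Sigma$.

For $n = p$ the bundle has rank one, so $w_p = 0$. For $p < n_1$, the number $w_{n_1}$ is bounded in terms of $d$. So the induction gives the bound $n^2 + O(1) \leq 2n^2$, which implies the proposition.
\end{proof}

Configurations also make sense in $Z$. An ordinary point $x$ contributes $K_x$ to $X$, and a test point contributes $K_x$ to $Y$. For a doubled point $x \in e_0 + V$, the second summand $\Lambda$ maps to $Z$ by
\[\omega \mapsto \frac{d}{d\eps}\Big|_{\eps = 0} \big((x + \eps \xi_x) \wedge \omega\big) \otimes (x + \eps \xi_x)^d.\]
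The next proof uses the differential form of the Horace method \cite{ah, hs}.

\begin{prop} \label{exact}
Fix $b \geq 2$ and $d \geq 2b + 10$, let $n$ be large, and let $1 \leq p \leq n - 1$. For any $\gamma \geq 0$ and $v = O(n^b)$, there is a universal configuration in $Z$ with $\gamma$ points and $v$ general test points. The $\gamma$ points are general, except for a set of special points as in Proposition~\ref{lines} with $k = d - 2$. This set is empty unless $|\gamma - z_{p,d}| \leq v + 2n^2$.
\end{prop}
\begin{proof}
If $|\gamma - z_{p,d}| > v + 2n^2$, then general points suffice by Proposition~\ref{window}. Otherwise put
\[m = \lfloor z'/n \rfloor - 2n, \qquad w = 5n^2 + v, \qquad m_2 = 6(n - 1) w,\]
and define $e$ by
\[\gamma = mn + 5n^2 + \tN_d - (m - m_2) p - e.\]
By \eqref{zz}, we have $e = m_2 p + O(w)$, so $1 \leq e \leq m_2 n$.

Proposition~\ref{lines} and Lemma~\ref{twice} give a universal configuration in degree $d$. It has $mn$ Koszul points $s_i$, as well as $\tN_d - (m - m_2) p - e$ full points off $H$ and $w$ test points. By openness, we may take $v$ of the test points general in $\pp^n$. The other $5n^2$ test points $y_l$, and the $s_i$, remain general in $H$.

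By Proposition~\ref{window} for $H$, the $K'_{s_i}$ are independent, and together with the $K'_{y_l}$ they span $Z'$. For small $\eps \neq 0$, Lemma~\ref{horace} shows that the sum
\[S_\eps = \sum_i K'_{s_i} + \sum_l K_{y_l + \eps e_0}\]
is direct. Its limit $S_0$ contains all the $K'_{s_i}$ and $K'_{y_l}$, and hence contains $Z'$. As the $y_l^d$ are independent, we also have $\iota(S_0) \subset \bigoplus_l \Lambda \otimes y_l^d$.

Let $X_\eps$ be the direct sum of $S_\eps$, of complements to the $K'_{s_i}$ in the $K_{s_i}$, and of the summands of the full points. Let $Y$ be the sum of the $K_x$ over the $v$ remaining test points. For $U \subset Y$, the map $X_0 \oplus U \to Z$ has maximal rank if it does so after dividing both sides by $Z'$. The quotient map is that of our configuration in degree $d$, tested against $\iota(S_0) \oplus \iota(U)$.

So the family on $X_0 \oplus Y$ is universal. By openness, so is the family on $X_\eps \oplus Y$ for general $\eps$, and this is a configuration of $\gamma$ points. By openness again, we may take its non-special points to be general.
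\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Only finitely many pairs $(d, j)$ occur for a given $c$, so we may fix one. Let $1 \leq p \leq n - 1$. Put $b = 3$ if $j \geq 7$, and $b = 7$ otherwise. Since $c \geq 32$, we have $d \geq 16$ in the first case and $d \geq 25$ in the second, so $d \geq 2b + 10$ in both.

We will choose the forms $f_l$ as combinations of $c$th powers of points of $\Gamma_0 \sqcup \Gamma_1$, in such a way that the map $\mathrm{ev}$ of \eqref{factor} satisfies:
\begin{equation} \label{ev}
\text{$\mathrm{ev}$ is injective, and its projection to $\textstyle\bigoplus_{x \in \Gamma_0} K_x$ is surjective.}
\end{equation}
Let $g = n - p + j + 1$. Since $t \geq 2$, we can write $t = ug + r$ with $u \geq 0$ and $2 \leq r \leq g + 1$. We divide the forms into groups, each with its own points.
\begin{itemize}
\item There are $u$ groups of $g$ forms. Each has $g z_{n-p,j}$ points, all in $\Gamma_0$.
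\item If $j \geq 7$, each of the other $r$ forms is a group by itself. It has $\lfloor z_{n-p,j} \rfloor - 2n^2$ points in $\Gamma_0$ and $5n^2$ points in $\Gamma_1$.
\item If $j \leq 6$, the other $r$ forms make up two groups of at most $g$ forms. Each has $g z_{n-p,j}$ points, all in $\Gamma_1$.
\end{itemize}
Then $|\Gamma_1| = O(n^b)$. If the points of each group are general, then \eqref{ev} holds, by Lemma~\ref{es} and by Proposition~\ref{window} applied to $E_{n-p,j}$.

We take $\Gamma_0$ to be the points of a configuration from Proposition~\ref{exact}, listing each doubled point twice, and $\Gamma_1$ to be its test points. If there are special points, we must distribute them among the groups without losing \eqref{ev}.
\begin{itemize}
\item Suppose $j \geq d - 1$. The two sets of Proposition~\ref{lines}(1) each impose independent conditions in degree $d - 3$, and hence in degree $j - 2$. We give them to two of the $r$ single forms, and use the second part of Proposition~\ref{window}.
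\item Suppose $j \leq d - 2$. Each group has $O(n^{d-1})$ points, whereas $|\Gamma_0| = \Omega(n^d)$. We can therefore distribute the special points so that each group draws on at most one of the sets of Proposition~\ref{lines}(2). The points of each group are then general.
\end{itemize}
In both cases \eqref{ev} holds. Let $U_0$ be the intersection of the image of $\mathrm{ev}$ with $\bigoplus_{\Gamma_1} K_x$. It does not depend on the directions $\xi$, so by universality we can choose $\xi$ for which the configuration has maximal rank when tested against $U_0$.

Move the second copy of each doubled point $x$ to $x + \eps \xi_x$. For small $\eps$, property \eqref{ev} persists, and the corresponding subspace $U_\eps$ tends to $U_0$ as $\eps \to 0$. So for small $\eps \neq 0$, the map
\[\Big(\bigoplus_{x \in \Gamma_0} K_x\Big) \oplus U_\eps \to Z\]
has maximal rank. Fix such an $\eps$, and multiply the coefficients $a_{x,l}$ with $x \in \Gamma_1$ by a scalar tending to $0$. By \eqref{ev}, the image of $\mathrm{ev}$ tends to $(\bigoplus_{\Gamma_0} K_x) \oplus U_\eps$. Since $\mathrm{ev}$ is injective, the composition $\psi$ has maximal rank for a general value of the scalar. By semicontinuity and Lemma~\ref{koszul}, this proves the theorem.
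\end{proof}

\end{document}
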